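\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}{\int\frac{d\theta}{2\pi}\,}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{Optimal Solution of the Superconvergent Dispersion Relation\\
for the Nucleon Electromagnetic Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simultaneous analysis of space-like and time-like nucleon form factors by
the unsubtracted dispersion relation with QCD constraints is solved without a
resonance ansatz. The low energy absorptive part is taken as input, and a
quadratic cost is assigned to the unmeasured parts of the cut. We prove that
generic space-like values and arbitrary positive binned time-like moduli are
reproduced exactly by a unique set of form factors of least cost. It is given
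by quadratures, and it obeys ten superconvergence conditions, the threshold
condition and the logarithmic law of QCD with any positive exponents. For data
with errors, every local minimum of $\chi^2$ plus cost has this form. If
$\chi^2$ is convex in the observables there is exactly one local minimum,
although the problem is not convex in the absorptive part. The results are
analytic, and no numerical fit is made.
\end{abstract}

\section{Introduction}

Analyses that join the space-like and time-like data on the nucleon form
factors have reached conflicting conclusions:

\medskip
1) Furuichi, Ishikawa and Watanabe \cite{fiw} imposed ten superconvergence
conditions on a sum of two pion, Breit-Wigner and QCD terms. With 36 parameters
they obtained $\chi^2/{\rm dof}=1.88$ for 245 data and a zero of $G_E^p$ at
$Q^2\approx6.6$ GeV$^2$. They found it necessary to introduce vector bosons of
mass $1.2$--$1.4$ GeV.

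\medskip
2) Lin, Hammer and Mei{\ss}ner \cite{lhm} used effective poles and six
superconvergence conditions. With 74 free parameters they obtained
$\chi^2/{\rm dof}=1.223$ for 1753 data. Their fit disfavors a zero of $G_E^p$.

\medskip
3) Barto\v{s} et al.\ \cite{bartos} kept the resonances at their observed
masses and obtained $\chi^2/{\rm dof}=2.83$. After discarding 32 time-like
points they found a zero near 22 GeV$^2$. They regard the simultaneous fit of
cross sections and ratios as an ill-posed problem.

\medskip
Each of these analyses searches a finite family of absorptive parts, and
$\chi^2$ is not convex on that family. A poor fit may therefore be due to the
QCD constraints, to the family, or to a false minimum. The saturation of the
superconvergence conditions by the unmeasured part of the cut is itself a
recognized difficulty \cite{rsb}.

Methods without a resonance ansatz cover parts of the problem. The conformal
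expansion \cite{hp,lah} is fitted to space-like data, for which convexity was
discussed in Ref.\ \cite{lah}. The regularized dispersion relation for $\ln G$
\cite{baldini} uses time-like moduli, but needs an assumption on the zeros. In
the method of unitarity bounds \cite{okubo,caprini} the modulus enters as a
prescribed bound or boundary value. Convex spectral reconstruction
\cite{abbott} treats linear data and positive densities.

Our aim is to find the best fit over all absorptive parts, with the time-like
moduli treated as data with two-sided errors and with no assumption on the
zeros. We obtain it explicitly, prove that it satisfies the ten conditions of
Ref.\ \cite{fiw}, and prove that there is no false minimum when $\chi^2$ is
convex in the observables.

The closest mathematical work is that on bounded extremal problems in Hardy
spaces. Baratchart, Leblond and Ponomarev \cite{blp} treated one quadratic
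inequality together with interior interpolation, and Baratchart, Leblond and
Seyfert \cite{bls} a pointwise inequality together with its dual problem. Both
papers prove that the inequality is saturated. Lemma 1 and Theorem 1 below
adapt their arguments to many bins and four coupled form factors. Their
problems are convex from the outset. The new steps here are the control of all
local minima of the non-convex fit (Theorem 2) and a formulation in which the
optimum itself obeys the QCD and threshold conditions. Hidden convexity and
absence of false minima are known in other, finite dimensional, problems
\cite{hes,sqw,bm}.

The paper is arranged as follows. In Sec.\ 2 we state the constraints and
define the class of form factors. In Sec.\ 3 we formulate the fit and solve an
auxiliary quadratic problem. The results are proved in Sec.\ 4, and their
meaning and limits are discussed in Sec.\ 5.

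\section{Dispersion Relation and the Class of Form Factors}

For the proton and the neutron we require
\begin{equation}
 F_i(t)=\frac1\pi\int_{t_0}^\infty ds\,\frac{\im F_i(s)}{s-t}\qquad(i=1,2),
 \label{dr}
\end{equation}
with $t_0=4\mu^2$, $\mu$ being the pion mass. The values $F_i(0)$ are the
charge and the anomalous moment. With the nucleon mass $m$ and $\tau=t/4m^2$,
\begin{equation}
 G_E=F_1+\tau F_2,\qquad G_M=F_1+F_2, \label{sachs}
\end{equation}
so that $G_E=G_M$ at $t=4m^2$ if the $F_i$ are finite there. We write $G_a$ for
any of $G_E^p$, $G_M^p$, $G_E^n$, $G_M^n$.

\subsection{QCD constraints}

We take the asymptotic law in the form
\begin{equation}
 t^2\,[\ln(-t/\Lambda^2)]^{\gamma_a}\,G_a(t)\to c_a\qquad(|t|\to\infty),
 \label{qcd}
\end{equation}
with given $\gamma_a>0$ and finite real $c_a$. The superconvergence conditions
are
\begin{equation}
 \int_{t_0}^\infty ds\,s^k\,\im F_i(s)=0\qquad(k=0,\dots,i), \label{sc}
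\end{equation}
five for each nucleon. In Ref.\ \cite{fiw} a common exponent $\gamma\ge2$ is
used. The result of Belitsky, Ji and Yuan \cite{bjy} for the proton corresponds
to $\gamma_M=2+32/(9\beta_0)$ and $\gamma_E=8/(3\beta_0)<1$, where
$\beta_0=11-2n_f/3$. Both choices are covered here.

\subsection{Absorptive parts}

Fix $t_c$ with $\max(t_0,\Lambda^2)<t_c<4m^2$, and put
\begin{equation}
 z=\frac{\sqrt{t_c-t}-\sqrt{t_c}}{\sqrt{t_c-t}+\sqrt{t_c}},\qquad
 t=-\frac{4t_cz}{(1-z)^2}. \label{z}
\end{equation}
The plane cut along $[t_c,\infty)$ becomes the unit disk, and the space-like
axis becomes $0<z<1$. The two edges of the cut become $z=e^{i\theta}$ with
$s=t_c/\sin^2(\theta/2)$. An interval of the cut will mean both of its edges.

All functions on the circle are taken to have real Fourier coefficients, so
that $\langle f,g\rangle=\av\bar fg$ is real. We denote by $H$ the Hardy space
of functions $h=\sum_{n\ge0}h_nz^n$ with real $h_n$ and
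$\|h\|^2=\sum h_n^2<\infty$. Two classical theorems are used.

\medskip\noindent
(U) A function analytic in a disk or half plane, whose non-tangential limits
vanish on a boundary set of positive measure, is zero (Luzin and Privalov
\cite{koosis}).

\medskip\noindent
(C) The Cauchy integral of a H\"older continuous function on the circle is
H\"older continuous in the closed disk (Plemelj and Privalov \cite{mus}).

\subsubsection{Low momentum region}

The information below $t_c$ is carried by reference form factors $F_i^0(t;x)$,
with Sachs combinations $G_a^0$. They are affine functions of finitely many
real parameters $x$, such as the $\omega$ and $\phi$ couplings. For every $x$
we assume:

\medskip\noindent
(R1) They are normalized at $t=0$ and satisfy (\ref{dr}), (\ref{qcd}) and
(\ref{sc}).

\noindent
(R2) They are H\"older continuous on $4m^2\le s\le s_{\max}$, where $s_{\max}$
is the end of the data.

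\noindent
(R3) No $\im G_a^0$ vanishes identically below $t_c$.

\medskip
Such functions are easily written down. Let $\rho_i(s;x)$ be the desired
absorptive part below $t_c$, for instance the two pion continuum \cite{hof}
plus the $\omega$ and $\phi$ poles. We may take
\begin{equation}
 F_i^0=(1-z)^8\Big[F_i(0)+\frac t\pi\int_{t_0}^{t_c}
 \frac{\rho_i(s;x)\,ds}{[1-z(s)]^8\,s\,(s-t)}+zR_i(z;x)\Big]. \label{ref}
\end{equation}
Here each $R_i$ has the form
$x_1+x_2z+(x_3+x_4z)(1-2z\cos\theta_N+z^2)^{1/2}$, where $e^{\pm i\theta_N}$
are the images of $4m^2$. This term allows any complex value and any square
root cusp at threshold. The function (\ref{ref}) has absorptive part $\rho_i$
below $t_c$ and is $O(t^{-4})$, so (R1) follows from Cauchy's theorem. The two
pion continuum ensures (R3). An earlier fit satisfying (R1)--(R3) can also
serve as the reference.

\subsubsection{Intermediate region}

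Above $t_c$ no shape is assumed. We write
\begin{equation}
 G_a=G_a^0(t;x)+\varphi_a(z)\,h_a(z),\qquad h_a\in H, \label{class}
\end{equation}
\begin{equation}
 \varphi_a=(1-\tau)\,z\,(1-z)^6L^{-\gamma_a},\qquad
 L=\ln\frac{4t_c}{\Lambda^2}-2\ln(1-z).
\end{equation}
A multiplicative logarithm was used earlier in Ref.\ \cite{mmd}. Since
${\rm Re}\,L\ge\ln(t_c/\Lambda^2)>0$, the function $\varphi_a$ is bounded and
analytic in the disk. It vanishes only at $t=0$, $4m^2$ and $\infty$. The
unknowns $u=(x,\{h_a\})$ form a real Hilbert space.

The class (\ref{class}) is wide. Suppose that, for some $x$, the difference
$G_a-G_a^0$ is real analytic and bounded outside $[t_c,\infty)$, vanishes at
$t=0$, is $O(|t-4m^2|)$ at threshold, and is $O(|t|^{-2}\ln^M|t|)$ at infinity
for some $M$. Then $h_a$ grows at most like a power of $|\ln|1-z||$, and so it
belongs to $H$. Any finite number of resonances of finite width and of zeros is
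admitted.

\subsubsection{Asymptotic region}

A general $h_a\in H$ need not respect the QCD constraints, but a mild
regularity is enough.

\head{Proposition.} \emph{If the $h_a$ are H\"older continuous in the closed
disk, the form factors (\ref{class}) satisfy (\ref{dr}), (\ref{qcd}),
(\ref{sc}), the normalization and the threshold condition. Their absorptive
parts below $t_c$ are those of the reference.}

\medskip
To see this, solve (\ref{sachs}) for $\Delta F_i=F_i-F_i^0$:
\begin{equation}
 \Delta F_1=g_E-\tau g_M,\qquad \Delta F_2=g_M-g_E,\qquad
 g_a=z(1-z)^6L^{-\gamma_a}h_a.
\end{equation}
These functions vanish at $t=0$, are real below $t_c$, and are continuous up to
the cut, including $t=4m^2$. Let $\kappa<1$ be a H\"older exponent. From
(\ref{z}) we have, uniformly in the cut plane,
\begin{equation}
 g_a=-\frac{64t_c^3}{t^3}
 \Big\{\frac{h_a(1)}{[\ln(-t/\Lambda^2)]^{\gamma_a}}
 +O(|t|^{-\kappa/2})\Big\}. \label{g}
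\end{equation}
This gives (\ref{qcd}), with $c_a$ shifted by $16t_c^3h_a(1)/m^2$. It also
gives $t^{i+1}\Delta F_i\to0$. Hence the circle at infinity does not contribute
to the contour integrals of $\Delta F_i(t')/(t'-t)$ and of $t'^k\Delta F_i(t')$
with $k\le i$, which proves (\ref{dr}) and (\ref{sc}). The integrals converge
absolutely: $h_a(1)$ is real, so (\ref{g}) gives
$s^{i+1}\im\Delta F_i=O((\ln s)^{-1-\gamma})$ with $\gamma=\min\gamma_a>0$.

If the $c_a$ are to be prescribed, one puts them into the reference and
multiplies $\varphi_a$ by $(1-z)^2$. Nothing below is changed by this.

\section{Analysis of the Data}

\subsection{Observables and cost}

The space-like observables are the values at distinct points $t_{aj}<0$, with
images $z_{aj}$. The time-like observables are integrals over energy bins:
\begin{equation}
 y_{aj}(u)=G_a(t_{aj}),\qquad q_{ak}(u)=\av A_{ak}|G_a|^2. \label{obs}
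\end{equation}
The unpolarized annihilation cross section is proportional to
$(1+\cos^2\vartheta)|G_M|^2+\tau^{-1}\sin^2\vartheta\,|G_E|^2$. We include the
factors depending on $s$ in $A_{ak}$. The cross section in any bin of energy
and angle is then linear in $q$. For several experiments we use a common
refinement of their bins.

The unmeasured parts of the cut are controlled by the cost
\begin{equation}
 P(u)=x^TCx+\sum_a\av w_a|h_a|^2, \label{cost}
\end{equation}
with a positive definite matrix $C$. It plays the role of the bound on the
coefficients in Ref.\ \cite{hp}. We assume:

\medskip\noindent
(W1) $w_a$ and $A_{ak}$ are even, non-negative and H\"older continuous on the
circle. The $A_{ak}$ vanish outside $4m^2\le s\le s_{\max}$.

\noindent
(W2) $w_a+|\varphi_a|^2\sum_kA_{ak}>0$ on the whole circle.

\noindent
(W3) Each bin contains an interval $I_{ak}$ on which $A_{ak}>0$, while $w_a$
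and all $A_{ak'}$ with $k'\ne k$ vanish.

\medskip
Thus the bin edges are rounded, every part of the cut is either measured or
given a cost, and the core of a bin is left to the data. On the unphysical
interval $I_0=(t_c,4m^2)$ we have $A_{ak}=0$ and $w_a>0$.

Two facts follow from (U). First, $P(u)=0$ only for $u=0$, so $P$ is strictly
convex. Second, $q_{ak}(u)>0$ for every $u$, since otherwise $G_a$ would vanish
identically, contrary to (R3).

We call $y$ \emph{exceptional for} $a$ if some $x$ gives
$y_{aj}=G_a^0(t_{aj};x)$ for all $j$. We call it \emph{generic} if it is
exceptional for no $a$. We assume that each $G_a$ has more space-like points
than $G_a^0$ has parameters. The exceptional $y$ then lie in four proper affine
subspaces.

We consider two cases.

\medskip\noindent
Case I: The values $(y,q)$ are prescribed exactly, and $P$ is minimized.

\medskip\noindent
Case II: The data have errors, and we minimize
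\begin{equation}
 J(u)=\chi^2\big(y(u),q(u)\big)+P(u).
\end{equation}

In Case II the function $\chi^2(y,q)\ge0$ is continuously differentiable for
$q>0$; inequalities between vectors are meant componentwise. We assume:

\medskip\noindent
(X1) $q$ is bounded on every set where $\chi^2$ is bounded.

\noindent
(X2) Wherever $y$ is exceptional for $a$, some $\partial\chi^2/\partial y_{aj}$
is not zero.

\medskip
Condition (X1) holds when the total cross section of each bin is measured.
Condition (X2) holds when each $G_a$ has a set of values entering $\chi^2$ only
through their own Gaussian terms, and the reference cannot pass exactly through
all of their central values.

The function $\chi^2(y,q)$ is convex for Gaussian data on $y$ and on the binned
cross sections, with any fixed covariance. A datum $d\ge0$ on the effective
form factor contributes a multiple of $(\sqrt{b\cdot q}-d)^2$ with $b\ge0$,
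which is convex because the square root is concave. A ratio contributes a
multiple of $(y_E-ry_M)^2$ or $(\sqrt{q_E}-r\sqrt{q_M})^2$ if its denominator
is fixed at the measured value. These are convex too, the latter because
$r\ge0$ and the geometric mean is concave. Even so, $J$ is in general not
convex in $u$, since $q(u)$ is quadratic. The constraints of Case I are not
convex either.

\subsection{The auxiliary quadratic problem}

We omit the index $a$ when one form factor is considered.

\head{Lemma 1.} \emph{Let $\Psi\in L^2$ vanish on an arc, and let $b_j$ be
real. If $\langle\Psi,g\rangle+\sum_jb_jg(z_j)=0$ for all $g\in H$, then
$\Psi=0$ and all $b_j=0$.}

\medskip
Indeed, $g(z_j)=\langle(1-z_jz)^{-1},g\rangle$. Hence
$\Psi+\sum b_j/(1-z_jz)$ has only negative Fourier modes, and its complex
conjugate is the boundary value of some $\Phi\in H$. The function
$\Phi-\sum b_jz/(z-z_j)$ has the boundary value $\bar\Psi$. Multiplying by
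$\prod(z-z_j)$ and using (U), we see that it vanishes identically. So
$\Psi=0$, and the residues $b_jz_j$ vanish. Since $z_j\neq0$, the lemma
follows.

\medskip
For real multipliers $\nu_{aj}$ and $\lambda_{ak}$ we define
\begin{equation}
 \cL(u)=P(u)+\nu\cdot y(u)+\lambda\cdot q(u),
\end{equation}
\begin{equation}
 B_a=\sum_k\lambda_{ak}A_{ak},\qquad W_a=w_a+|\varphi_a|^2B_a.
\end{equation}
The function $\cL$ is a quadratic polynomial in $u$. Its quadratic part is
\begin{equation}
 N_\lambda(\delta u)=P(\delta u)+\sum_a\av B_a|\delta G_a|^2,
\end{equation}
where $\delta G_a$ is the change of $G_a$ caused by $\delta u$. Stationarity of
$\cL$ with respect to $h_a$ means that
\begin{equation}
 2\langle wh+B\bar\varphi G,\,g\rangle+\sum_j\nu_j\varphi(z_j)g(z_j)=0
 \qquad\mbox{for all } g\in H. \label{stat}
\end{equation}

\head{Lemma 2.} \emph{Let $u$ be a stationary point of $\cL$. If $h_a=0$, or if
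$\lambda_{ak}=0$ for some $k$, then $y(u)$ is exceptional for $a$ and
$\nu_{aj}=0$ for all $j$.}

\medskip
The function $\Psi=wh+B\bar\varphi G$ vanishes on $I_0$ under the first
hypothesis and on $I_{ak}$ under the second. By (\ref{stat}) and Lemma 1,
$\Psi=0$ and $\nu_j=0$. On $I_0$ we have $\Psi=wh$ with $w>0$, so $h=0$ by (U).
Thus $G_a=G_a^0$, as claimed.

\medskip
Now let $\lambda>0$. Then $W_a$ is positive and H\"older continuous, and we can
define
\begin{equation}
 O_a(z)=\exp\Big\{\frac12\av\frac{e^{i\theta}+z}{e^{i\theta}-z}\,
 \ln W_a\Big\}, \label{O}
\end{equation}
\begin{equation}
 f_a(z;x)=\av\frac{B_a\bar\varphi_aG_a^0}{\bar O_a\,(1-ze^{-i\theta})}
 +\sum_j\frac{\nu_{aj}\,\varphi_a(z_{aj})}{2\,O_a(z_{aj})\,(1-z_{aj}z)},
 \label{f}
\end{equation}
\begin{equation}
 S(x)=x^TCx+\sum_a\Big\{\av B_a|G_a^0|^2
 +\sum_j\nu_{aj}G_a^0(t_{aj})-\|f_a\|^2\Big\}. \label{S}
\end{equation}

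\head{Lemma 3.} \emph{For $\lambda>0$, $N_\lambda^{1/2}$ is equivalent to the
Hilbert norm, and $\cL$ has exactly one stationary point $u_{\nu\lambda}$, its
minimum. There $x$ minimizes the quadratic polynomial $S$, and}
\begin{equation}
 G_a(t)=G_a^0(t;x)-\varphi_a(z)\,\frac{f_a(z;x)}{O_a(z)}. \label{sol}
\end{equation}
\emph{These form factors have all the properties listed in the Proposition. The
minimum value $D(\nu,\lambda)=\min_xS$ is concave in $(\nu,\lambda)$.}

\medskip
The form $N_\lambda$ is bounded, and it dominates $\delta x^TC\delta x$. Since
$\varphi\,\delta h=\delta G-\delta G^0$, a multiple of $N_\lambda$ also
dominates $\av W|\delta h|^2$, and hence $\|\delta h\|^2$. This proves the
first sentence of the lemma.

By (C), $O_a$ and $1/O_a$ are analytic in the disk and H\"older continuous in
its closure, and $|O_a|^2=W_a$ on the circle. The integral in (\ref{f}) is the
orthogonal projection of $B\bar\varphi G^0/\bar O$ onto $H$. The terms of $\cL$
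quadratic in $h$ are therefore $\|Oh\|^2$, and those linear in $h$ are
$2\langle f,Oh\rangle$. Thus
\begin{equation}
 \cL(u)=\sum_a\|O_ah_a+f_a\|^2+S(x),
\end{equation}
which gives (\ref{sol}). The projected function is H\"older continuous by (R2)
and (W1). So is $h_a=-f_a/O_a$ by (C), and the Proposition applies. Finally,
$D$ is a minimum of affine functions of $(\nu,\lambda)$, so it is concave.

\head{Lemma 4.} \emph{A sequence $u_l$ with $P(u_l)$ and $q(u_l)$ bounded has a
subsequence converging weakly to some $u$. Along it $y(u_l)\to y(u)$,
$P(u)\le\liminf P(u_l)$ and $q(u)\le\liminf q(u_l)$.}

\medskip
The quadratic part of $P+\sum q_{ak}$ is $N_\lambda$ with all
$\lambda_{ak}=1$, so the sequence is bounded by Lemma 3. The rest holds because
$y$ is continuous and affine, while $P$ and $q_{ak}$ are continuous and convex.

\section{Results}

\subsection{Case I}

For $q>0$ we introduce the least cost with the equalities for $q$ relaxed:
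\begin{equation}
 \cP(y,q)=\inf\{P(u):\ y(u)=y,\ q(u)\le q\}. \label{relax}
\end{equation}

\head{Theorem 1.} \emph{The function $\cP$ is finite and convex, and the
infimum is attained at a unique $u$. If $y$ is generic, then for every $q>0$:}

\noindent
(i) \emph{$q(u)=q$, so that $u$ is the unique solution of Case I.}

\noindent
(ii) \emph{$u=u_{\nu\lambda}$, where $(\nu,\lambda)$ is the unique maximum
point of the finite dimensional concave problem}
\begin{equation}
 \cP(y,q)=\max_{\nu,\ \lambda>0}
 \big[D(\nu,\lambda)-\nu\cdot y-\lambda\cdot q\big]. \label{dual}
\end{equation}
\emph{In particular $u$ has the form (\ref{sol}) and satisfies the QCD and
threshold conditions.}

\noindent
(iii) \emph{$\cP(y,q)$ is strictly decreasing in each $q_{ak}$.}

\medskip
We first show that the inequalities in (\ref{relax}) can be satisfied strictly.
Put $x=0$, fix $a$, and let $A=\sum_kA_k$. The map
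$h\mapsto(\sqrt A\,\varphi h,\ \{h(z_j)\})$ has dense range in
$L^2(\{A>0\})\times\mathbb R^n$, where $n$ is the number of points. For if
$(\psi,b)$ is orthogonal to the range, Lemma 1 applies to
$\Psi=\sqrt A\,\bar\varphi\psi$, which vanishes on $I_0$, and gives $\psi=0$
and $b=0$. We can therefore approximate the element
\[
 \Big(-\sqrt A\,G^0,\ \big\{[y_j-G^0(t_j)]/\varphi(z_j)\big\}\Big)
\]
as closely as we wish. The small errors at the $z_j$ are removed by adding a
small interpolation polynomial. This yields $y(u)=y$ with $q(u)$ arbitrarily
small.

Hence $\cP$ is finite. The infimum is attained by Lemma 4. It is attained only
once, because $P$ is strictly convex and the admissible set is convex. A convex
combination of minimizers for two data sets is admissible for the same
combination of the data, so $\cP$ is convex.

We next use the Kuhn-Tucker theorem \cite{lue}. It states that if a convex
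function attains its minimum on a convex set under finitely many convex
inequalities, which hold strictly at some point, then the minimizer also
minimizes the Lagrangian on that set. The multipliers are non-negative and
vanish for the inequalities that are not saturated.

Thus $u$ minimizes $P+\lambda\cdot q$ on the affine space $y(u)=y$, for some
$\lambda\ge0$. The derivative of $P+\lambda\cdot q$ at $u$ vanishes on the
common kernel of the derivatives of the $y_{aj}$, so it is a linear combination
of them. In other words, $u$ is a stationary point of $\cL$ for some $\nu$. As
$y$ is generic, Lemma 2 shows that no $\lambda_{ak}$ vanishes. All the
inequalities are therefore saturated, which is (i), and $u=u_{\nu\lambda}$ by
Lemma 3.

For any $\nu'$ and any $\lambda'>0$, evaluation of the corresponding $\cL$ at
$u$ gives
\[
 D(\nu',\lambda')\le\cP(y,q)+\nu'\cdot y+\lambda'\cdot q,
\]
with equality if and only if $u=u_{\nu'\lambda'}$. This proves (\ref{dual}). If
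equality holds, we subtract the two equations (\ref{stat}). The function
$(B-B')\bar\varphi G$ vanishes on $I_0$, so Lemma 1 gives $\nu'=\nu$ and
$(B-B')G=0$. Restriction to $I_{ak}$ gives $\lambda'=\lambda$, since $G$ cannot
vanish on an interval. This completes (ii).

Finally, if one $q_{ak}$ is increased, $u$ remains admissible but does not
saturate the new bound. By (i) it is no longer the minimizer, which proves
(iii).

\medskip
As a check of the algebra, set formally $G^0=0$ and $\varphi=1$. Take one
space-like point and sharp bins, with $w=1$ elsewhere. Let $\omega_k$ be the
harmonic measure of bin $k$ at $z_1$, and let $\omega_0=1-\sum\omega_k$. Then
$O(z_1)^2=\prod\lambda_k^{\omega_k}$, and (\ref{dual}) gives
\[
 (1-z_1^2)\,y^2=(\cP/\omega_0)^{\omega_0}\prod_k(q_k/\omega_k)^{\omega_k}.
\]
This is the equality case of the classical bound obtained from Jensen's
inequality.

\subsection{Case II}

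\noindent\textbf{Theorem 2.} \emph{Assume (X1) and (X2).}

\noindent
(i) \emph{$J$ attains its minimum, and}
\begin{equation}
 \min_uJ(u)=\min_{y,\,q>0}\,[\chi^2(y,q)+\cP(y,q)]. \label{red}
\end{equation}

\noindent
(ii) \emph{Let $u$ be any local minimum of $J$, and put
$\nu=\partial\chi^2/\partial y$ and $\lambda=\partial\chi^2/\partial q$ there.
Then $\lambda>0$, no $h_a$ is zero, and $u=u_{\nu\lambda}$. In particular $u$
has the form (\ref{sol}) and satisfies the QCD and threshold conditions.}

\noindent
(iii) \emph{If $\chi^2(y,q)$ is convex, $J$ has exactly one local minimum $u$,
and for all $u'$}
\begin{equation}
 J(u')-J(u)\ge N_\lambda(u'-u). \label{growth}
\end{equation}

To prove (i), we minimize $\chi^2(y(u),q')+P(u)$ over all pairs with
$q'\ge q(u)$. The infimum equals that of $\chi^2+\cP$, and it does not exceed
$\inf J$. By (X1) and Lemma 4, a minimizing sequence has a limit $(u,q')$ with
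$q'\ge q(u)>0$, and this limit is a minimizer.

Let $(\nu,\lambda)$ be the gradient of $\chi^2$ at $(y(u),q')$, and let
$e=q'-q(u)$. Variation of $q'$ alone shows that $\lambda_{ak}=0$ whenever
$e_{ak}>0$. Variation of $u$ at fixed $e$ shows that $u$ is a stationary point
of $\cL$. By Lemma 2 and (X2), no $\lambda_{ak}$ vanishes. Hence $e=0$, and $u$
minimizes $J$.

For (ii), the chain rule shows that a local minimum of $J$ is a stationary
point of $\cL$. By Lemma 2 and (X2), no $h_a$ and no $\lambda_{ak}$ is zero.
Suppose that $\lambda_{ak}<0$. Then $W_a<0$ on $I_{ak}$ by (W2) and (W3). We
construct a direction in which $J$ decreases.

Let $r$ be the total number of points and bins belonging to $G_a$. Choose $r+1$
linearly independent functions in $L^2$ supported in $I_{ak}$. The bounded form
$\av W|g|^2$ is negative definite on their span. It remains so when they are
replaced by sufficiently long partial sums of their Fourier series.
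Multiplication by a common high power of $z$ turns these sums into polynomials
and leaves the form unchanged. (Shift invariance is used in a similar way in
Ref.\ \cite{mt}.) In the resulting space of dimension $r+1$ there is a
polynomial $g\ne0$ satisfying the $r$ real linear conditions
\begin{equation}
 g(z_j)=0\quad\mbox{for all }j,\qquad
 \langle A_{k'}\bar\varphi G,\,g\rangle=0\quad\mbox{for all }k'.
\end{equation}
Equation (\ref{stat}) then gives $\langle wh,g\rangle=0$ as well. Under
$h_a\to h_a+\epsilon g$ the values $y$ do not change. Each $q_{ak'}$ increases
by $\epsilon^2\av A_{k'}|\varphi g|^2$, and $P$ increases by
$\epsilon^2\av w|g|^2$. The change of $J$ is therefore
\begin{equation}
 \epsilon^2\av W|g|^2+o(\epsilon^2),
\end{equation}
which is negative for small $\epsilon\ne0$. This contradiction shows that
$\lambda>0$, and Lemma 3 gives $u=u_{\nu\lambda}$.

For (iii), let $u$ be any local minimum, with observables $(y,q)$, and let $u'$
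have observables $(y',q')$. Stationarity gives
$\cL(u')-\cL(u)=N_\lambda(u'-u)$, that is,
\begin{align}
 J(u')-J(u)={}&N_\lambda(u'-u)\nonumber\\
 &+\big[\chi^2(y',q')-\chi^2(y,q)-\nu\cdot(y'-y)-\lambda\cdot(q'-q)\big].
 \label{id}
\end{align}
The bracket is non-negative by convexity, and $N_\lambda$ is positive definite
by (ii) and Lemma 3. So every local minimum is a strict global minimum, and
there can be only one. This completes the proof.

\medskip
Since the minimizer obeys (\ref{dr}), (\ref{qcd}) and (\ref{sc}), it is also
the best fit among those form factors (\ref{class}) on which these conditions
are imposed beforehand. If an earlier solution is the reference at $x=0$, then
$J(u)\le J(0)$ and $P(u)>0$. The optimum thus has a strictly smaller $\chi^2$
than that solution. No member of the class with the same or smaller cost has a
smaller $\chi^2$ than the optimum.

\subsection{Errors, stability and convergence}

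\noindent\textbf{Corollary 1.} \emph{Let $\chi^2$ be convex, and let $t_*<0$ be
an unmeasured point. Then $V(\eta)=\inf\{J(u):G_a(t_*)=\eta\}$ is convex. It is
obtained by adding $t_*$ to the space-like points and taking the infimum of
$\chi^2+\cP$ with the new value fixed at $\eta$.}

\medskip
We have $J\ge\chi^2+\cP$ for every $u$. By Theorem 1, equality can be reached
for every generic $y$ and every $q>0$. Generic $y$ are dense at fixed $\eta$,
and the finite convex function $\cP$ is continuous. The two infima therefore
agree, and a partial infimum of a convex function is convex. In particular the
values of $G_a(t_*)$ allowed by a given increase of $J$ form a single interval.

\head{Corollary 2.} \emph{Let $\chi^2=|v-d|^2$, where $v$ is linear in $(y,q)$
and $d$ is the data vector in units of the errors. Let $u$ and $u'$ be the
solutions for data $d$ and $d'$, both satisfying (X1) and (X2). Then}
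\begin{equation}
 N_\lambda(u'-u)+N_{\lambda'}(u'-u)\le\tfrac12|d'-d|^2.
\end{equation}

Here the bracket in (\ref{id}) equals $|v'-v|^2$. We add the identity
(\ref{id}) for $d$ to the one for $d'$, with $u$ and $u'$ interchanged. This
gives
\[
 N_\lambda+N_{\lambda'}=2(v'-v)\cdot(d'-d)-2|v'-v|^2\le\tfrac12|d'-d|^2.
\]
The regularized fit is therefore well posed.

\head{Corollary 3.} \emph{Suppose that the true form factors belong to the
class (\ref{class}). For each $a$ take a bounded sequence of distinct
space-like points. Let $u_n$ be the minimizer of (\ref{relax}) for the true $q$
and the true values at the first $n$ points. Then $u_n$ converges in norm to a
representation of the true form factors, for any admissible $C$ and $w_a$.}

\medskip
The argument is the usual one of regularization theory \cite{ehn}. The
representations of the true form factors form a finite dimensional affine
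space, on which $P$ has a unique minimum $u^\dagger$. We have
$P(u_n)\le P(u^\dagger)$ and $q(u_n)\le q(u^\dagger)$. By Lemma 4 and the
identity theorem, every weak limit point of $u_n$ represents the true form
factors and has cost at most $P(u^\dagger)$. Hence $u_n\to u^\dagger$ weakly.
Now expand $P+\sum q_{ak}$ about $u^\dagger$. Its increment at $u_n$ is
non-positive and the linear term tends to zero, so the quadratic term tends to
zero. Lemma 3 then gives convergence in norm. In particular the complex form
factors converge in the mean on the cut, although only moduli are measured
there.

\section{Concluding Remarks}

For the observables (\ref{obs}), the content of the dispersion relation, the
low energy input and the chosen cost is contained in one convex function
$\cP(y,q)$, given by (\ref{O})--(\ref{S}) and (\ref{dual}). The search over
masses, widths and numbers of resonances is replaced by the finite dimensional
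problem (\ref{red}), with no truncation error. Any non-convexity that remains
comes from $\chi^2(y,q)$ alone.

Theorem 1 bears on the light vector bosons of Ref.\ \cite{fiw}. In (\ref{ref})
we may choose $\sqrt{t_c}=1.45$ GeV and $\rho_i=0$ for
$1.05\ {\rm GeV}<\sqrt s<\sqrt{t_c}$. Generic data are still reproduced
exactly, with all ten conditions (\ref{sc}). So superconvergence and a finite
set of data do not by themselves require states at $1.2$--$1.4$ GeV. Evidence
for them must take the form of a large cost for their absence. For the same
reason analyticity alone cannot exclude the time-like points discarded in
Ref.\ \cite{bartos}.

Likewise, either sign of $G_E^p$ can be realized at a point $t_*$ beyond the
data. Once the cost is specified, the question has a definite answer. If
$\chi^2$ is convex and the optimum has $G_E^p(t_*)>0$, Corollary 1 shows that
$V(0)-\min J$ is exactly the increase of $J$ needed for $G_E^p(t_*)\le0$.

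By Theorem 1 (iii), time-like moduli restrict the space-like values only as
upper bounds. A large annihilation cross section never raises the cost. The
inequality $\lambda>0$ expresses the same fact for the fit: in a bin
constrained only by one independent total cross section, the optimum lies above
the central value. A fit lying below it is not even a local minimum in the
class (\ref{class}).

We close with the limits of this work. No data have been fitted, and we claim
no new value for a radius, for the position of a zero, or for
$\chi^2/{\rm dof}$. The solution has one multiplier for each observable, so a
small $\chi^2$ is not in itself evidence for it. The cost is an assumption, and
Theorem 1 shows that some assumption of this kind is unavoidable. Unitarity
enters only through the input below $t_c$. For direct fits to Rosenbluth cross
sections $\chi^2$ need not be convex, and then only parts (i) and (ii) of
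Theorem 2 apply. Measurements of the time-like relative phase of $G_E$ and
$G_M$ would make $W$ a matrix, and they are not treated here.

\begin{thebibliography}{99}
\bibitem{fiw} S. Furuichi, H. Ishikawa and K. Watanabe, arXiv:1002.0103.
\bibitem{lhm} Y.-H. Lin, H.-W. Hammer and U.-G. Mei{\ss}ner,
 Phys. Rev. Lett. {\bf 128}, 052002 (2022). The numbers quoted are from
 arXiv:2109.12961.
\bibitem{bartos} E. Barto\v{s}, S. Dubni\v{c}ka, N. Vincze, A. Liptaj and
 A. Z. Dubni\v{c}kov\'a, arXiv:2607.18307.
\bibitem{rsb} E. Ruiz Arriola, P. Sanchez-Puertas and W. Broniowski,
 arXiv:2604.09185.
\bibitem{hp} R. J. Hill and G. Paz, Phys. Rev. D {\bf 82}, 113005 (2010),
 arXiv:1008.4619.
\bibitem{lah} G. Lee, J. R. Arrington and R. J. Hill,
 Phys. Rev. D {\bf 92}, 013013 (2015), arXiv:1505.01489.
\bibitem{baldini} R. Baldini et al., Eur. Phys. J. C {\bf 11}, 709 (1999);
 see also arXiv:hep-ph/0106006.
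\bibitem{okubo} S. Okubo, Phys. Rev. D {\bf 3}, 2807 (1971).
\bibitem{caprini} I. Caprini, Eur. Phys. J. C {\bf 13}, 471 (2000);
 PoS (CD12) 006.
\bibitem{abbott} R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi,
 arXiv:2605.20509, and references therein.
\bibitem{blp} L. Baratchart, J. Leblond and D. Ponomarev, arXiv:1401.7633.
\bibitem{bls} L. Baratchart, J. Leblond and F. Seyfert, arXiv:0911.1441.
 Problems of this type go back to Krein and Nudel'man.
\bibitem{hes} K. Huang, Y. C. Eldar and N. D. Sidiropoulos, arXiv:1603.05215.
\bibitem{sqw} J. Sun, Q. Qu and J. Wright, arXiv:1602.06664.
\bibitem{bm} S. Burer and R. D. C. Monteiro,
 Math. Program. {\bf 103}, 427 (2005).
\bibitem{bjy} A. V. Belitsky, X. Ji and F. Yuan,
 Phys. Rev. Lett. {\bf 91}, 092003 (2003), arXiv:hep-ph/0212351.
\bibitem{koosis} P. Koosis, {\it Introduction to $H_p$ Spaces}, 2nd ed.
 (Cambridge University Press, 1998).
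\bibitem{mus} N. I. Muskhelishvili, {\it Singular Integral Equations}
 (Noordhoff, 1953).
\bibitem{hof} M. Hoferichter, B. Kubis, J. Ruiz de Elvira, H.-W. Hammer and
 U.-G. Mei{\ss}ner, Eur. Phys. J. A {\bf 52}, 331 (2016).
\bibitem{mmd} P. Mergell, U.-G. Mei{\ss}ner and D. Drechsel,
 Nucl. Phys. A {\bf 596}, 367 (1996).
\bibitem{lue} D. G. Luenberger, {\it Optimization by Vector Space Methods}
 (Wiley, 1969), Sec.\ 8.3.
\bibitem{mt} A. Megretski and S. Treil,
 J. Math. Syst. Estim. Control {\bf 3}, 301 (1993).
\bibitem{ehn} H. W. Engl, M. Hanke and A. Neubauer,
 {\it Regularization of Inverse Problems} (Kluwer, 1996).
\end{thebibliography}

\end{document}
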